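\documentclass[preprint]{revtex4}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\newcommand{\rd}{\textrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Dalitz pairs and CP violation in the reaction
$e^+e^-\rightarrow\Sigma^0\bar{\Sigma}^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the joint angular distribution for sequential decays of
$\Sigma^0\bar{\Sigma}^0$ pairs to resolved Dalitz pairs and the most general
$\Sigma^0\Lambda$ transition current, and invert it by explicit angular
moments. We then show that CPT and unitarity bound the CP asymmetry of the
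real-photon distribution by the $\Lambda$ Compton cross section, however large
the CP violation. For polarizabilities of nucleon size, a leading-order
calculation limits this asymmetry to about $10^{-4}$, thirty times below the
present experimental error. A spin correlation involving the lepton plane
escapes the suppression. Its mean and variance are found in closed form. At
equal luminosity and efficiency it is about a hundred times more sensitive to a
CP-violating electric transition moment.
\end{abstract}

\maketitle

\section{Introduction}

The BESIII collaboration has analyzed a million $\Sigma^0\bar{\Sigma}^0$ pairs
decaying through $\Sigma^0\rightarrow\Lambda\gamma$;
$\Lambda\rightarrow p\pi^-$ and the conjugate chain \cite{BES24}. It has also
measured the branching fraction of $\Sigma^0\rightarrow\Lambda e^+e^-$
\cite{BES26}. These decays are sensitive to an electric transition moment, a
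flavor partner of the electric dipole moment of the neutron.

The joint angular distribution was derived by F\"aldt and Sch\"onning in
Ref.~\cite{FS}; see also Ref.~\cite{F20}. Their treatment of Dalitz pairs keeps
one form factor and integrates over the lepton directions. Nair, Perotti, and
Leupold \cite{NPL} proposed testing CP symmetry by adding the parity-violating
decay parameters of $\Sigma^0$ and $\bar{\Sigma}^0$. The experimental result is
\cite{BES24}
\begin{equation}
 A_{CP}=(0.4\pm2.9\pm1.3)\times10^{-3}. \label{Aexp}
\end{equation}
It was noted in Ref.~\cite{NPL} that this test requires a final-state phase.
The phase was not calculated, but was estimated to be of the order of the
fine-structure constant $\alpha_e$.

We obtain three results:
\begin{itemize}
\item With the lepton directions retained, sixteen explicit moments of the
joint distribution determine all four complex transition form factors, up to a
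common factor. The real-photon distribution yields a single real parameter per
hyperon.
\item The asymmetry $A_{CP}$ obeys a unitarity bound, Eq.~(\ref{bound}), valid
for CP violation of any strength. The effective phase, Eq.~(\ref{delta}), is of
order $10^{-5}$ rather than $\alpha_e$. For any plausible Compton amplitude,
Eq.~(\ref{Aexp}) therefore leaves the CP-violating moment unconstrained.
\item One of the sixteen moments measures the CP-violating transition moment
without any final-state phase. Its statistical error, Eq.~(\ref{sens}), is some
two orders of magnitude below that of the real-photon test, after allowing for
the small Dalitz branching fraction.
\end{itemize}

Several ingredients are known. Dalitz pairs were proposed as analyzers of the
$\Sigma^0\Lambda$ spin correlation in Refs.~\cite{BB,MR}, in order to decide the
relative parity. Batozskaya et al.~\cite{BKSW} give a general helicity formalism
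for three-body decays of entangled baryons, including a Dalitz decay matrix, and
Ref.~\cite{BK} treats polarized $\Lambda_b\rightarrow\Lambda\ell^+\ell^-$ decays.
Our spin density could also be extracted from those formalisms. The lepton plane
serves as a CP analyzer in $K_L\rightarrow\pi^+\pi^-e^+e^-$ \cite{SW}. The
advantage of $\beta$-type asymmetries when phases are small is known from weak
hyperon decays \cite{DHP}, and the general role of CPT and unitarity is
discussed in Ref.~\cite{Wolf}. To our knowledge the bound, the phase, and the
CP test with its sensitivity have not been given before.

We proceed from the transition vertex to the decay spin density, fold it with
the production density, and invert the result. The two CP tests are then
examined in turn. We use the one-photon and narrow-width approximations
throughout. Further approximations enter only in Eq.~(\ref{delta}) and in
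Sect.~\ref{secsens}, and are stated there.

\section{Transition form factors}

Let $M$ and $m$ be the $\Sigma^0$ and $\Lambda$ masses, and $q$ the photon
four-momentum. We put
\begin{equation}
 q^2=m_\gamma^2,\qquad M_\pm=M\pm m,\qquad Q_\pm=M_\pm^2-q^2 .
\end{equation}
Lorentz and gauge invariance allow four form factors \cite{NPL}. Contracted with
a conserved lepton current $j$, the vertex is
\begin{equation}
 {\cal M}=\bar{u}_\Lambda\Big[\slashed{j}\slashed{q}\,(\mu+id\gamma_5)
 +q^2\slashed{j}\,(r+a\gamma_5)\Big]u_\Sigma . \label{vertex}
\end{equation}
The magnetic-dipole, electric-dipole, charge-radius, and anapole form factors
$\mu,d,r,a$ are arbitrary complex functions of $q^2$. The parameter $b$ of
Ref.~\cite{FS} equals $-id/\mu$. In the absence of rescattering, an imaginary
$d/\mu$ violates P but conserves CP, whereas
\begin{equation}
 \epsilon=\re(d/\mu)
\end{equation}
violates both \cite{NPL}.

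In the $\Sigma^0$ rest system the photon moves along the unit vector $\bl$,
which we take as the $z$-axis. The rest systems of the $\Lambda$ and of the pair
are reached by boosts along this axis. In the pair system the current is a
three-vector $\bj$, and Appendix \ref{AppA} shows that, between Pauli spinors,
\begin{equation}
 {\cal M}=i\chi_\Lambda^\dagger\,(j_xX_x+j_yX_y+j_zX_z)\,\chi_\Sigma ,
 \label{pauli}
\end{equation}
\begin{equation}
 X_x=A\sigma_y+B\sigma_x,\qquad X_y=-A\sigma_x+B\sigma_y,\qquad
 X_z=C\sigma_z-iD. \label{Xdef}
\end{equation}
The four amplitudes are, exactly,
\begin{align}
 A&=\sqrt{Q_-}\,(M_+\mu+q^2r), & D&=m_\gamma\sqrt{Q_-}\,(\mu+M_+r),\nonumber\\
 B&=\sqrt{Q_+}\,(M_-d+iq^2a), & C&=m_\gamma\sqrt{Q_+}\,(d+iM_-a).
 \label{ABCD}
\end{align}
Both $2\times2$ systems have determinants of modulus $m_\gamma Q_+Q_-$. Hence,
for $0<m_\gamma<M_-$ the amplitudes determine the form factors.

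\section{Electromagnetic hyperon decays}

We choose the $xz$-plane to be the lepton plane. In the pair system the electron
has direction $\mathbf{t}=(\sin\vartheta,0,\cos\vartheta)$ and velocity
$v=(1-4m_e^2/q^2)^{1/2}$. The sum over lepton spins gives
\begin{equation}
 \sum j_ij_j^\star=2q^2L_{ij},\qquad L_{ij}=\delta_{ij}-v^2t_it_j .
\end{equation}
With $\bn$ and $\bn'$ the rest-system spin vectors of $\Sigma^0$ and $\Lambda$,
the decay spin density is
\begin{align}
 G(\bn,\bn')&=\tfrac12\sum_{ij}L_{ij}\,
 \tr\Big[(1+\bs\cdot\bn')X_i(1+\bs\cdot\bn)X_j^\dagger\Big]\nonumber\\
 &=\sum_{k=1}^{16}c_k(q^2)\,\ell_k(\vartheta)\,f_k(\bn,\bn'). \label{G16}
\end{align}
The traces are evaluated in Appendix \ref{AppB}, and the sixteen terms are
listed in Table \ref{tab}. The average of $G$ over all decay angles is
\begin{equation}
 Z=(1-v^2/3)(2c_1+c_5).
\end{equation}

\begin{table}[t]
\caption{Terms of the spin density (\ref{G16}). The last column is the sign of
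$f_k$ under reflection in the lepton plane.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$k$ & $c_k$ & $\ell_k$ & $f_k$ & $\pi_k$\\ \hline
1 & $|A|^2+|B|^2$ & $2-v^2\sin^2\vartheta$ & $1-n_zn'_z$ & $+$\\
2 & $2\im(A^\star B)$ & $2-v^2\sin^2\vartheta$ & $n_z-n'_z$ & $-$\\
3 & $|A|^2-|B|^2$ & $v^2\sin^2\vartheta$ & $n_xn'_x-n_yn'_y$ & $+$\\
4 & $2\re(A^\star B)$ & $v^2\sin^2\vartheta$ & $-n_xn'_y-n_yn'_x$ & $-$\\
5 & $|D|^2+|C|^2$ & $1-v^2\cos^2\vartheta$ & $1+n_zn'_z$ & $+$\\
6 & $2\im(C^\star D)$ & $1-v^2\cos^2\vartheta$ & $n_z+n'_z$ & $-$\\
7 & $|D|^2-|C|^2$ & $1-v^2\cos^2\vartheta$ & $n_xn'_x+n_yn'_y$ & $+$\\
8 & $2\re(C^\star D)$ & $1-v^2\cos^2\vartheta$ & $n_yn'_x-n_xn'_y$ & $-$\\
9 & $2\im(D^\star B)$ & $v^2\sin\vartheta\cos\vartheta$ & $n_x+n'_x$ & $-$\\
10 & $2\im(D^\star A)$ & $v^2\sin\vartheta\cos\vartheta$ & $n_y+n'_y$ & $+$\\
11 & $2\im(C^\star A)$ & $v^2\sin\vartheta\cos\vartheta$ & $n'_x-n_x$ & $-$\\
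12 & $2\im(C^\star B)$ & $v^2\sin\vartheta\cos\vartheta$ & $n_y-n'_y$ & $+$\\
13 & $2\re(D^\star B)$ & $v^2\sin\vartheta\cos\vartheta$ & $n_yn'_z-n_zn'_y$ & $-$\\
14 & $2\re(D^\star A)$ & $v^2\sin\vartheta\cos\vartheta$ & $n_zn'_x-n_xn'_z$ & $+$\\
15 & $2\re(C^\star B)$ & $v^2\sin\vartheta\cos\vartheta$ & $-n_xn'_z-n_zn'_x$ & $+$\\
16 & $2\re(C^\star A)$ & $v^2\sin\vartheta\cos\vartheta$ & $-n_yn'_z-n_zn'_y$ & $-$\\
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, keep only $\mu$ and average over the lepton directions. Then $G$ is
proportional to $M_+^2(1-n_zn'_z)+\frac12q^2(1+\bn\cdot\bn')$, which is the exact
virtual-photon result of Ref.~\cite{FS}.

The transverse amplitudes define three decay parameters,
\begin{equation}
 \rho=c_2/c_1,\qquad \beta=c_4/c_1,\qquad \gamma=c_3/c_1,\qquad
 \rho^2+\beta^2+\gamma^2=1. \label{rbg}
\end{equation}
For a real photon $B/A=d/\mu$ and $C=D=0$. Summing over its polarizations
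amounts to putting $L=\mathrm{diag}(1,1,0)$, and leaves the normalized density
\begin{equation}
 G_\gamma(\bn,\bn')=1-n_zn'_z+\rho\,(n_z-n'_z), \label{Greal}
\end{equation}
again as in Ref.~\cite{FS}. The parameter $\beta$, which is the one linear in
$\epsilon$, has dropped out.

The anti-hyperon density has the same form, with barred coefficients. CP
invariance requires $\bar{c}_k=\pi_kc_k$. Thus both $\rho+\bar{\rho}$ and
$\beta+\bar{\beta}$ test CP. At $q^2=0$ the former is the $A_{CP}$ of
Eq.~(\ref{Aexp}), up to an overall sign convention.

Without rescattering, CPT alone gives $\bar{G}(\bn,\bn')=G(-\bn,-\bn')$. This
differs from the CP condition precisely for $k=4,8,10,12,13,16$. These six terms
can therefore reveal CP violation without a final-state phase, and none of them
occurs in Eq.~(\ref{Greal}). The term $k=10$ is the parity-conserving
time-reversal test of Ref.~\cite{BFL}. Only $k=4$ is free of the longitudinal
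amplitudes $C$ and $D$, and so survives at the small pair masses where most
events lie.

\section{Production and decay of $\Sigma^0\bar{\Sigma}^0$ pairs}

Let $\hat{\mathbf{p}}$ and $\hat{\mathbf{k}}$ be the c.m.\ directions of the
$\Sigma^0$ and the incident electron, $\theta$ the angle between them, and
$\mathbf{N}=\hat{\mathbf{p}}\times\hat{\mathbf{k}}/\sin\theta$. The production
spin density is \cite{FS,FK}
\begin{equation}
 S(\bn,\bar{\bn})={\cal R}+{\cal S}\,\mathbf{N}\cdot(\bn+\bar{\bn})
 +\bn\cdot{\cal T}\bar{\bn}.
\end{equation}
It depends on the form-factor ratio $\eta$ and phase $\Delta\Phi$ through
\begin{equation}
 {\cal R}=1+\eta\cos^2\!\theta,\qquad
 {\cal C}+i{\cal S}=\sqrt{1-\eta^2}\,\sin\theta\cos\theta\,e^{i\Delta\Phi}.
\end{equation}
In the basis $(\mathbf{N}\times\hat{\mathbf{p}},\mathbf{N},\hat{\mathbf{p}})$ the
correlation matrix is
\begin{equation}
 {\cal T}=\begin{pmatrix}\sin^2\!\theta&0&{\cal C}\\
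 0&-\eta\sin^2\!\theta&0\\ {\cal C}&0&\eta+\cos^2\!\theta\end{pmatrix},
 \qquad \tr\,{\cal T}={\cal R}. \label{Tmat}
\end{equation}

Intermediate spins are removed by the folding rules of Ref.~\cite{F15},
$\langle1\rangle=1$, $\langle n_i\rangle=0$, and
$\langle n_in_j\rangle=\delta_{ij}$. The weak decay contributes a factor
$1+\alpha_\Lambda\bn'\cdot\bl_p$, where $\bl_p$ is the proton direction in the
$\Lambda$ rest system. Folding over $\bn'$ therefore gives
\begin{equation}
 G(\bn,\alpha_\Lambda\bl_p)\equiv U+\mathbf{V}\cdot\bn .
\end{equation}
For a Dalitz decay $U$ and $\mathbf{V}$ are read from Table \ref{tab}. For a real
photon,
\begin{equation}
 U=1-\rho\,\alpha_\Lambda\,\bl\cdot\bl_p,\qquad
 \mathbf{V}=(\rho-\alpha_\Lambda\,\bl\cdot\bl_p)\,\bl . \label{UVreal}
\end{equation}
Folding over $\bn$ and $\bar{\bn}$ yields the joint distribution
\begin{equation}
 {\cal W}={\cal R}\,U\bar{U}
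 +{\cal S}\,\mathbf{N}\cdot(\bar{U}\mathbf{V}+U\bar{\mathbf{V}})
 +\mathbf{V}\cdot{\cal T}\bar{\mathbf{V}}, \label{W}
\end{equation}
valid for zero, one, or two Dalitz decays. For two real photons and
$\rho=\bar{\rho}=0$ it is the distribution of Ref.~\cite{FS}.

The cross section is
$\rd\sigma=\rd\sigma(e^+e^-\rightarrow\Sigma^0\bar{\Sigma}^0)\,
({\cal W}/{\cal R})\,\rd\Phi\,\rd\bar{\Phi}$. For a Dalitz chain we multiply the
flux factor $1/2M$, the lepton factor $8\pi\alpha_e/q^2$, and the phase space
$(\rd q^2/2\pi)(|\bq|/4\pi M)(v/8\pi)$, and divide by the total $\Sigma^0$ width
$\Gamma$. This gives
\begin{equation}
 \rd\Phi={\cal B}_{p\pi}\,\frac{\alpha_e|\bq|v}{16\pi^2M^2\Gamma}\,
 \frac{\rd q^2}{q^2}\,\frac{\rd\Omega_l}{4\pi}\frac{\rd\Omega_t}{4\pi}
 \frac{\rd\Omega_p}{4\pi}. \label{dPhi}
\end{equation}
For a real-photon chain
$\rd\Phi={\cal B}_\gamma{\cal B}_{p\pi}\,\rd\Omega_l\rd\Omega_p/(4\pi)^2$. Here
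${\cal B}_\gamma$ and ${\cal B}_{p\pi}$ are the branching fractions of
$\Sigma^0\rightarrow\Lambda\gamma$ and $\Lambda\rightarrow p\pi^-$.

\section{Angular moments}\label{secmom}

Let the $\Sigma^0$ emit a Dalitz pair and the $\bar{\Sigma}^0$ a real photon. We
call the angle $\theta$, together with the anti-hyperon decay angles, the tag.
Equation (\ref{W}) can be written as
\begin{equation}
 {\cal W}=w\,G(\bP,\alpha_\Lambda\bl_p),\qquad
 w={\cal R}\bar{U}+{\cal S}\,\mathbf{N}\cdot\bar{\mathbf{V}},\qquad
 w\bP={\cal S}\bar{U}\mathbf{N}+{\cal T}\bar{\mathbf{V}}. \label{tag}
\end{equation}
The tag thus prepares a $\Sigma^0$ of known polarization $\bP$. Since $Z$ is
independent of $\bP$, tags occur with weight $w$. We denote the tag average of
$\bP^2$ by $\overline{P^2}$.

This average is positive for all $\eta$ and $\Delta\Phi$. Indeed, reversing both
anti-hyperon decay directions reverses $\bar{\mathbf{V}}$ but not $\bar{U}$. If
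$\bP$ vanished identically, so would ${\cal T}\bar{\mathbf{V}}$. That is
impossible, since $\bar{\mathbf{V}}$ takes all directions and
$\tr\,{\cal T}={\cal R}$.

At fixed $q^2$ and fixed tag, the decay angles have probability density $G/Z$
relative to the uniform measure. In the uniform measure the angle $\vartheta$,
the orientation of the triad $xyz$, and the direction $\bl_p$ are independent,
and the last two are isotropic. The components of $\bP$ and $\bl_p$ along the
triad then form two independent vectors of zero mean, with
\begin{equation}
 \langle P_iP_j\rangle=\tfrac13\bP^2\delta_{ij},\qquad
 \langle l_{pi}l_{pj}\rangle=\tfrac13\delta_{ij}. \label{iso}
\end{equation}
The sixteen monomials $1,n_i,n'_j,n_in'_j$ fall into eight pairs, and
Table \ref{tab} contains, up to sign, the sum and the difference of each pair.
Averaging also over tags, we therefore have
\begin{equation}
 \big\langle\tilde{f}_k\,f_j(\bP,\alpha_\Lambda\bl_p)\big\rangle=2\delta_{kj},
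 \qquad
 \tilde{f}_k=f_k\big(3\bP/\overline{P^2},\,3\bl_p/\alpha_\Lambda\big).
\end{equation}
Let $\mathsf{E}$ denote the mean over events at fixed $q^2$, and
$\langle\ \rangle_\vartheta$ the uniform average over $\cos\vartheta$. We arrive
at the inversion formula
\begin{equation}
 \frac{c_k}{Z}=\frac{\mathsf{E}\big[\ell_k\tilde{f}_k\big]}
 {2\langle\ell_k^2\rangle_\vartheta},\qquad k=1,\dots,16. \label{inv}
\end{equation}

The $c_k$ fix every element of the rank-one matrix formed from the vector
$(A,B,C,D)$ and its conjugate. They therefore fix that vector, and by
Eq.~(\ref{ABCD}) the form factors, up to one common complex factor. There is no
discrete ambiguity, and the decay rate supplies the modulus of the factor.
Neither polarized beams nor a non-zero $\Delta\Phi$ are needed.

\section{CP asymmetries: real photons}

We regard the $\Sigma^0$ as a narrow resonance in $\Lambda\gamma$ scattering, at
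photon energy $\omega=74.5$ MeV. Consider all open channels with $J=\frac12$ and
fixed $J_z$. Near the resonance the $S$-matrix is
\begin{equation}
 \mathsf{S}(E)=\mathsf{S}_0-\frac{i\Gamma\,gh^\dagger}{E-M+i\Gamma/2}.
\end{equation}
The vector $g$ collects the decay amplitudes, and $h^\dagger$, with $|h|=1$, the
formation amplitudes. The background $\mathsf{S}_0$ is constant across the
resonance. We assume none of P, C, or T invariance.

Unitarity for $|E-M|\gg\Gamma$ makes $\mathsf{S}_0$ unitary. With
$g'=\mathsf{S}_0^\dagger g$, the remaining condition is
\begin{equation}
 i(E-M)(hg'^\dagger-g'h^\dagger)-\tfrac12\Gamma(hg'^\dagger+g'h^\dagger)
 +\Gamma|g'|^2hh^\dagger=0 .
\end{equation}
The first term forces $g'=\lambda h$ with $\lambda$ real, and the others give
$\lambda^2=\lambda$. Hence
\begin{equation}
 g=\mathsf{S}_0h. \label{gSh}
\end{equation}

Let $\Pi$ project on the two $\Lambda\gamma$ channels, and let $\tau$ be the photon
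helicity in that subspace. By Eq.~(\ref{Greal}) and conservation of angular
momentum, $\rho$ is the mean photon helicity in $\Sigma^0$ decay. By CPT, the
formation amplitudes of $\Sigma^0$ equal in modulus the decay amplitudes of
$\bar{\Sigma}^0$ with reversed helicities. Consequently,
\begin{equation}
 \rho+\bar{\rho}=\frac{g^\dagger\tau g}{|\Pi g|^2}
 -\frac{h^\dagger\tau h}{|\Pi h|^2}. \label{diff}
\end{equation}

Let $\varphi$ be the angle between the rays through $\Pi g$ and $\Pi h$. The
difference of the projectors on these rays has eigenvalues $\pm\sin\varphi$, so
$|\rho+\bar{\rho}|\leq2\sin\varphi$. The distance from $\Pi g$ to the second ray
is $|\Pi g|\sin\varphi$, and it cannot exceed $|\Pi g-\Pi h|$. Since
$|\Pi g|^2={\cal B}_\gamma$, we get
\begin{equation}
 {\cal B}_\gamma\sin^2\!\varphi\leq|\Pi(\mathsf{S}_0-1)h|^2
 \leq\tr\big[\Pi(\mathsf{S}_0-1)(\mathsf{S}_0-1)^\dagger\big].
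\end{equation}
The last two factors commute. The trace is therefore $2\omega^2\sigma_0/\pi$, where
\begin{equation}
 \sigma_0=\frac{\pi}{\omega^2}\,\frac{2J+1}{4}
 \sum_{i\in\Lambda\gamma}\sum_f\big|(\mathsf{S}_0-1)_{fi}\big|^2
\end{equation}
is the non-resonant $J=\frac12$ part of the unpolarized $\Lambda\gamma$ total
cross section. This proves the bound
\begin{equation}
 |\rho+\bar{\rho}|\leq\omega\sqrt{\frac{8\sigma_0}{\pi{\cal B}_\gamma}}
 =1.9\times10^{-4}\sqrt{\frac{\sigma_0}{1\ \mathrm{nb}}}. \label{bound}
\end{equation}
Replacing $\mathsf{S}_0$ by $\mathsf{S}_0\exp(i\phi\,hh^\dagger)$ changes $g$ only
by a phase. The bound thus holds equally if the energy dependence of the width
is counted as part of the resonance.

An asymmetry as large as the total error of Eq.~(\ref{Aexp}) would require
$\sigma_0\gtrsim280$ nb. A single partial wave of a neutral baryon, below pion
threshold, would then exceed the entire Thomson cross section of the proton,
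197 nb.

To find the actual size we calculate $\mathsf{S}_0$ in Appendix \ref{AppC}. We
work to first order in $\alpha_e$ and in the static dipole approximation, keeping
the $\Lambda$ and $\Sigma^0$ pole graphs and the $\Lambda$ polarizabilities
$\alpha_E$ and $\beta_M$. The transition moments are the only source of CP
violation, but they are arbitrary complex numbers. The result is
\begin{equation}
 \rho+\bar{\rho}=\delta\,(\beta+\bar{\beta}),\qquad
 \delta=\frac{2\mu_\Lambda^2\omega^2}{3\pi}
 +\frac23\,\omega^3(\alpha_E-\beta_M), \label{delta}
\end{equation}
with $\mu_\Lambda$ the $\Lambda$ magnetic moment. The crossed $\Sigma^0$ graph is
as large as the $\Lambda$ pole, but cancels from the asymmetry. This
cancellation would be missed if rescattering were assumed to conserve parity.

With $\mu_\Lambda=-0.613$ nuclear magnetons \cite{PDG},
\begin{equation}
 \delta=\bigg[1.15+3.6\,\frac{\alpha_E-\beta_M}{10^{-3}\ \mathrm{fm}^3}\bigg]
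 \times10^{-5}. \label{deltanum}
\end{equation}
The $\Lambda$ polarizabilities are unmeasured. For the neutron
$\alpha_E-\beta_M\approx0.8\times10^{-3}$ fm$^3$ \cite{PDG}. Assuming
$|\alpha_E-\beta_M|\leq10^{-3}$ fm$^3$ we get $|\delta|\lesssim5\times10^{-5}$.
Since $|\beta|,|\bar{\beta}|\leq1$, it follows that
$|\rho+\bar{\rho}|\lesssim10^{-4}$ even for maximal CP violation. This number is
a leading-order estimate, which omits recoil and higher polarizabilities, whereas
Eq.~(\ref{bound}) depends on no such expansion. The separate measurements of
$\rho$ and $\bar{\rho}$ in Ref.~\cite{BES24} remain valid limits on
$\im(d/\mu)$.

\section{CP asymmetries: Dalitz pairs}

The lepton plane gives direct access to $\beta+\bar{\beta}$. For each event we
form
\begin{equation}
 {\cal O}=-{\cal A}(\vartheta)\,\big(P_xl_{py}+P_yl_{px}\big),\qquad
 {\cal A}=\frac{\ell_4}{\ell_1}
 =\frac{v^2\sin^2\vartheta}{2-v^2\sin^2\vartheta}. \label{O}
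\end{equation}
The orthogonality relations of Sect.~\ref{secmom} give its mean. For the second
moment, note that ${\cal O}^2$ is even in $\bP$ and in $\bl_p$ separately, while
every spin-dependent monomial of $G$ is odd in at least one of them. Only the
spin-independent part of $G$ contributes. For arbitrary form factors and lepton
mass we thus have
\begin{align}
 \mathsf{E}[{\cal O}]&=\frac{2\overline{P^2}}{9Z}\,\alpha_\Lambda\,\beta\,c_1
 \big\langle{\cal A}^2\ell_1\big\rangle_\vartheta , \label{mean}\\
 \mathsf{E}[{\cal O}^2]&=\frac{2\overline{P^2}}{9Z}\,
 \big\langle{\cal A}^2(c_1\ell_1+c_5\ell_5)\big\rangle_\vartheta . \label{var}
\end{align}
The conjugate events give $\bar{\beta}$ in the same way.

The test is insensitive to the production model. Suppose a wrong function $\bP'$
of the tag is used in Eq.~(\ref{O}). Isotropy gives
$\langle P'_iP_j\rangle=\frac13\bP'\cdot\bP\,\delta_{ij}$, so the only change in
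Eq.~(\ref{mean}) is $\overline{P^2}\rightarrow\overline{\bP'\cdot\bP}$. At full
acceptance, therefore, neither CP violation in the production nor CP violation
in the $\Lambda$ decays can generate a signal when $\beta=\bar{\beta}=0$. Parity
violation that conserves CP cancels in the sum $\beta+\bar{\beta}$.

\section{Statistical sensitivity}\label{secsens}

We compare the two tests for constant dipole moments, with $r=a=0$ and a small
real ratio $d/\mu=\epsilon$. We neglect $q^2/M_+^2<1.2\times10^{-3}$, and keep
pairs with $m_\gamma>10$ MeV, for which $v^2>0.98$ may be replaced by unity. Let
$\zeta=m_\gamma/M_-$. For $N$ hyperon pairs, Eqs.~(\ref{ABCD}) and (\ref{dPhi})
and the width $\Gamma=\mu^2\omega^3/\pi$ give
\begin{equation}
 \beta=\bar{\beta}=\frac{2\epsilon}{\sqrt{1-\zeta^2}},\qquad
 \rd N_{ee}=2N\,\frac{2\alpha_e}{3\pi}\,(1-\zeta^2)^{3/2}\,\frac{\rd\zeta}{\zeta}.
\end{equation}
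Near $\epsilon=0$, each event contributes
$(\partial_\epsilon\mathsf{E}[{\cal O}])^2/\mathsf{E}[{\cal O}^2]$ to the inverse
variance of $\epsilon$. By Eqs.~(\ref{mean}), (\ref{var}), and (\ref{ints}) this is
\begin{equation}
 \frac89\,\alpha_\Lambda^2\,\overline{P^2}\,
 \Big(\frac{3\pi}{4}-2\Big)\frac{1}{1-\zeta^2}.
\end{equation}
Combining the mass bins above a cut $\zeta_0$ with inverse-variance weights, we get
\begin{equation}
 \frac{1}{\sigma_\epsilon^2}=N\,\frac{32\alpha_e}{27\pi}\,
 \alpha_\Lambda^2\,\overline{P^2}\,\Big(\frac{3\pi}{4}-2\Big)
 \bigg[\ln\frac{1+\sqrt{1-\zeta_0^2}}{\zeta_0}-\sqrt{1-\zeta_0^2}\,\bigg].
 \label{sens}
\end{equation}

At the $J/\psi$, $\eta=-0.413$ and $\Delta\Phi=-0.083$ \cite{BES24}. Neglecting
the small phase and putting $\alpha_\Lambda=-\alpha_{\bar{\Lambda}}=0.75$, we find
$\overline{P^2}=0.077$ in Appendix \ref{AppD}. Then
$\sigma_\epsilon\approx117/\sqrt{N}$ for a cut at 10 MeV, and $190/\sqrt{N}$ for a
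cut at 30 MeV. The same Appendix shows that the first figure is within 20\% of
the Cram\'er--Rao limit for these events.

The real-photon test measures $\rho+\bar{\rho}=4\delta\epsilon$. For the
$N\approx1.1\times10^6$ pairs behind Eq.~(\ref{Aexp}) the two statistical errors
are
\begin{equation}
 \sigma_\epsilon(\textrm{real photons})=\frac{2.9\times10^{-3}}{4|\delta|}
 \gtrsim15,\qquad
 \sigma_\epsilon(\textrm{Dalitz pairs})\approx\frac{0.11}{\sqrt{f}}.
 \label{compare}
\end{equation}
Here $f$ is the efficiency for Dalitz events, taken as uniform, relative to that
for two-photon events. The first error lies outside the linear regime and means
that there is no constraint. The ratio of the errors is $130\sqrt{f}$ for
$|\delta|=5\times10^{-5}$, and is still about 40 for $f=0.1$. For the planned
sample of $3.4\times10^{12}$ $J/\psi$ mesons \cite{STCF}, 340 times the present
one, $\sigma_\epsilon\approx0.006/\sqrt{f}$. With $|\mu|=1.61$ nuclear magnetons
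\cite{PDG} this corresponds to an error on $d$ of
$10^{-16}\,e\,\mathrm{cm}/\sqrt{f}$.

These errors do not include angular resolution, backgrounds, or radiative
corrections. They should also be seen beside three constraints of a different
kind. The pair-mass spectrum is sensitive to $|d|^2$, as in the determination of
the $\Sigma^0$ parity \cite{Cour}, but it cannot establish CP violation. Dipole
form factors can be probed in pair production \cite{DHM}, but at
$q^2=m_\psi^2$. Flavor SU(3) and the neutron limit imply the far stronger
indirect bound $|\beta|\lesssim3\times10^{-12}$ \cite{NPL}. The gain in
Eq.~(\ref{compare}) concerns direct CP tests in the decay.

\appendix

\section{Reduction of the vertex}\label{AppA}

We use the Dirac representation in the $\Sigma^0$ rest system. There
$2M(E_\Lambda\pm m)=Q_\pm$, and the $\Lambda$ moves along $-\bl$. For a matrix $Y$
with $2\times2$ blocks $Y_{ab}$,
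\begin{equation}
 \bar{u}_\Lambda Yu_\Sigma=\chi_\Lambda^\dagger
 \big[\sqrt{Q_+}\,Y_{11}+\sqrt{Q_-}\,\sigma_zY_{21}\big]\chi_\Sigma .
 \label{block}
\end{equation}
In this system the current is $(J_0,\mathbf{J})$, with $J_0=j_z|\bq|/m_\gamma$ and
$\mathbf{J}=\bj_\bot+j_zq_0\bl/m_\gamma$. Define
\begin{equation}
 \mathbf{b}=\bq\times\mathbf{J}=|\bq|\,\bl\times\bj,\qquad
 \mathbf{e}=q_0\mathbf{J}-J_0\bq=q_0\bj_\bot+m_\gamma j_z\bl .
\end{equation}
The blocks $(Y_{11},Y_{21})$ are $(i\bs\cdot\mathbf{b},\bs\cdot\mathbf{e})$ for
$\slashed{j}\slashed{q}$, and $(\bs\cdot\mathbf{e},i\bs\cdot\mathbf{b})$ for
$\slashed{j}\slashed{q}\gamma_5$. They are $(J_0,\bs\cdot\mathbf{J})$ for
$\slashed{j}$, and $(-\bs\cdot\mathbf{J},-J_0)$ for $\slashed{j}\gamma_5$. From
$2M|\bq|=\sqrt{Q_+Q_-}$ and $2Mq_0=M_+M_-+q^2$ follows
\begin{equation}
 \sqrt{Q_\pm}\,|\bq|+\sqrt{Q_\mp}\,q_0=M_\pm\sqrt{Q_\mp}.
\end{equation}
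Using also $\sigma_z\,\bs\cdot\bj_\bot=i\bs\cdot(\bl\times\bj)$, the bracket of
Eq.~(\ref{block}) becomes
\begin{align}
 \slashed{j}\slashed{q}:&\quad
 \sqrt{Q_-}\,\big[iM_+\,\bs\cdot(\bl\times\bj)+m_\gamma j_z\big],\nonumber\\
 \slashed{j}\slashed{q}\gamma_5:&\quad
 \sqrt{Q_+}\,\big[M_-\,\bs\cdot\bj_\bot+m_\gamma j_z\sigma_z\big],\nonumber\\
 \slashed{j}:&\quad
 \sqrt{Q_-}\,\big[i\bs\cdot(\bl\times\bj)+M_+j_z/m_\gamma\big],\nonumber\\
 \slashed{j}\gamma_5:&\quad
 -\sqrt{Q_+}\,\big[\bs\cdot\bj_\bot+M_-j_z\sigma_z/m_\gamma\big].
\end{align}
Multiplying by $\mu$, $id$, $q^2r$, and $q^2a$, and adding, gives
Eqs.~(\ref{pauli})--(\ref{ABCD}).

\section{Spin traces}\label{AppB}

Denote by $G_{ij}$ one half of the trace in Eq.~(\ref{G16}). For
$X_i=u_0+\bs\cdot\bu$ and $X_j^\dagger=w_0+\bs\cdot\bw$, the Pauli algebra gives
\begin{align}
 G_{ij}={}&u_0w_0(1+\bn\cdot\bn')+\bu\cdot\bw\,(1-\bn\cdot\bn')\nonumber\\
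 &+(\bn+\bn')\cdot(w_0\bu+u_0\bw)+i(\bn-\bn')\cdot(\bw\times\bu)\nonumber\\
 &+i(\bn\times\bn')\cdot(w_0\bu-u_0\bw)
 +\bn\cdot\bu\;\bn'\cdot\bw+\bn\cdot\bw\;\bn'\cdot\bu .
\end{align}
The operators $X_x$, $X_y$, and $X_z$ have $(u_0;\bu)$ equal to $(0;B,A,0)$,
$(0;-A,B,0)$, and $(-iD;0,0,C)$. Insertion yields
\begin{align}
 G_{yy}+G_{xx}&=2(c_1f_1+c_2f_2), & G_{zz}&=\sum_{k=5}^{8}c_kf_k,\nonumber\\
 G_{yy}-G_{xx}&=2(c_3f_3+c_4f_4), & G_{xz}+G_{zx}&=-\sum_{k=9}^{16}c_kf_k .
\end{align}
The non-zero elements of the lepton tensor are $L_{xx}=1-v^2\sin^2\vartheta$,
$L_{yy}=1$, $L_{zz}=1-v^2\cos^2\vartheta$, and
$L_{xz}=L_{zx}=-v^2\sin\vartheta\cos\vartheta$. Contraction gives Table \ref{tab}.

\section{Compton amplitude}\label{AppC}

For static baryons, in Heaviside--Lorentz units, the interaction is
\begin{align}
 H={}&-\big[\mu_\Lambda\bs\cdot\mathbf{B}
 +2\pi(\alpha_E\mathbf{E}^2+\beta_M\mathbf{B}^2)\big]\,
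 |\Lambda\rangle\langle\Lambda|\nonumber\\
 &-\big[\bs\cdot(\mu\mathbf{B}+d\,\mathbf{E})\,|\Lambda\rangle\langle\Sigma^0|
 +\textrm{h.c.}\big].
\end{align}
At the origin, $\mathbf{B}$ couples only to M1 photons and $\mathbf{E}$ only to E1
photons, with equal strength. We label these modes $a,b$, and their vector
indices $i,j$. In this basis $g$ and $h$ are, to lowest order, both proportional
to $(\mu,d)$. By Eq.~(\ref{rbg}), the Pauli matrices $\tau_1,\tau_2,\tau_3$ in mode
space have expectation values $\beta,\rho,\gamma$. The helicity is $\tau=\tau_2$.

Write $\mathsf{S}=1+2iK$ to first order. An intermediate baryon with excitation
energy $E_n$ and couplings $u_a$ contributes
\begin{equation}
 K_{ai,bj}=\frac{\omega^3}{6\pi}\bigg[
 \frac{u_au_b^\star\,\sigma_i\sigma_j}{E_n-\omega}
 +\frac{u_a^\star u_b\,\sigma_j\sigma_i}{E_n+\omega}\bigg].
\end{equation}
States with $J=\frac12$ have the form $\sigma_j\chi$. Since
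$\sigma_i\sigma_j\sigma_j=3\sigma_i$ and $\sigma_j\sigma_i\sigma_j=-\sigma_i$, the
two spin operators have eigenvalues $3$ and $-1$ on these states.

For the $\Sigma^0$, $u=(\mu,d)$ and $\Gamma=|u|^2\omega^3/\pi$. The direct term is
$\frac12\Gamma hh^\dagger/(E_n-\omega)$. This is the resonance itself, which
confirms the normalization. Whatever part of it is assigned to the background is
a real multiple $\kappa$ of $hh^\dagger$. The crossed term is evaluated at
$E_n=\omega$. For the $\Lambda$, $u=(\mu_\Lambda,0)$ and $E_n=0$. Adding the
polarizabilities, we obtain the background
\begin{equation}
 K_0=\begin{pmatrix}\delta_M&0\\0&\delta_E\end{pmatrix}
 -\frac{\Gamma}{12\omega}\,(hh^\dagger)^T+\kappa\,hh^\dagger ,
\end{equation}
\begin{equation}
 \delta_M=-\frac{2\mu_\Lambda^2\omega^2}{3\pi}+\frac23\,\omega^3\beta_M,\qquad
 \delta_E=\frac23\,\omega^3\alpha_E .
\end{equation}

To first order, Eqs.~(\ref{gSh}) and (\ref{diff}) give
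\begin{equation}
 \rho+\bar{\rho}=2i\,h^\dagger[\tau_2,K_0]\,h .
\end{equation}
A term proportional to $hh^\dagger$ does not contribute. Neither does the crossed
term, because $(hh^\dagger)^T=hh^\dagger-\rho\tau_2$. The diagonal matrix is a
multiple of unity minus $\frac12\delta\,\tau_3$, where $\delta=\delta_E-\delta_M$.
Since $[\tau_2,\tau_3]=2i\tau_1$, we find $\rho+\bar{\rho}=2\delta\beta$. To lowest
order $\bar{\beta}=\beta$, and Eq.~(\ref{delta}) follows.

\section{Angular integrals}\label{AppD}

For $v=1$ we have $\ell_1=1+\cos^2\vartheta$ and
$\langle1/\ell_1\rangle_\vartheta=\pi/4$. Polynomial division gives
\begin{equation}
 \langle\ell_1\rangle_\vartheta=\frac43,\qquad
 \langle\ell_4^2/\ell_1\rangle_\vartheta=\pi-\frac83,\qquad
 \langle\ell_{16}^2/\ell_1\rangle_\vartheta=\frac53-\frac{\pi}{2}. \label{ints}
\end{equation}

For $\Delta\Phi=\bar{\rho}=0$ we have $w={\cal R}$, and the eigenvalues of
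${\cal T}$ are ${\cal R}$ and $\pm\eta\sin^2\!\theta$. None exceeds ${\cal R}$ in
modulus, so $|\bP|\leq|\alpha_{\bar{\Lambda}}|$. Moreover,
$\langle\bar{V}_i\bar{V}_j\rangle=\alpha_{\bar{\Lambda}}^2\delta_{ij}/9$, whence
\begin{equation}
 \overline{P^2}=\frac{\alpha_{\bar{\Lambda}}^2}{9}\bigg[1+\frac{2\eta^2}{1+\eta/3}
 \int_0^1\frac{(1-c^2)^2}{1+\eta c^2}\,\rd c\bigg].
\end{equation}
The integral equals $\sum_{n\geq0}8(-\eta)^n/[(2n+1)(2n+3)(2n+5)]$, which is
$0.570$ for $\eta=-0.413$.

Finally, we bound the Fisher information at $\epsilon=0$, under the assumptions of
Sect.~\ref{secsens}. There $G=G_0(1+y)$, where $G_0=c_1\ell_1+c_5\ell_5$ and $y$ is
bilinear in $\bP$ and $\alpha_\Lambda\bl_p$. Positivity of $G$ for unit spin vectors
gives $|y|\leq|\alpha_\Lambda||\bP|\leq\alpha_\Lambda^2$. The derivative
$G'=\partial_\epsilon G$ contains only the bilinear terms $k=4,8,13,16$, and
$\partial_\epsilon Z=0$. Symmetrizing under $\bl_p\rightarrow-\bl_p$, the information
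per event is
\begin{equation}
 \frac1Z\bigg\langle\frac{G'^2}{G_0(1-y^2)}\bigg\rangle
 \leq\frac{1}{1-\alpha_\Lambda^4}\,\frac1Z\bigg\langle\frac{G'^2}{G_0}\bigg\rangle .
\end{equation}
The four terms are orthogonal in the last average. The term $k=4$ reproduces
Eq.~(\ref{sens}), and $k=8,13$ are of relative order $q^2/M_+^2$. By
Eq.~(\ref{ints}), $k=16$ adds a fraction $0.20\,\zeta^2$, which averages to 4\% above
10 MeV. The total information thus exceeds Eq.~(\ref{sens}) by at most a factor
$1.04/(1-0.75^4)=1.52$. No locally unbiased estimator based on these events has an
error below $0.81\,\sigma_\epsilon$.

\begin{thebibliography}{99}
\bibitem{BES24} M.~Ablikim et al.\ (BESIII), Phys.\ Rev.\ Lett.\ {\bf 133}, 101902
 (2024), arXiv:2406.06118.
\bibitem{BES26} M.~Ablikim et al.\ (BESIII), arXiv:2608.16076 (2026).
\bibitem{FS} G.~F\"aldt and K.~Sch\"onning, Phys.\ Rev.\ D {\bf 101}, 033001 (2020),
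 arXiv:1908.04157.
\bibitem{F20} G.~F\"aldt, arXiv:2005.10689 (2020).
\bibitem{NPL} S.~S.~Nair, E.~Perotti, and S.~Leupold, Phys.\ Lett.\ B {\bf 788}, 535
 (2019), arXiv:1802.02801.
\bibitem{BB} N.~Byers and H.~Burkhardt, Phys.\ Rev.\ {\bf 121}, 281 (1961).
\bibitem{MR} L.~Michel and H.~Rouhaninejad, Phys.\ Rev.\ {\bf 122}, 242 (1961).
\bibitem{BKSW} V.~Batozskaya, A.~Kupsc, N.~Salone, and J.~Wiechnik, Phys.\ Rev.\ D
 {\bf 108}, 016011 (2023), arXiv:2302.07665.
\bibitem{BK} T.~Blake and M.~Kreps, JHEP {\bf 11}, 138 (2017).
\bibitem{SW} L.~M.~Sehgal and M.~Wanninger, Phys.\ Rev.\ D {\bf 46}, 1035 (1992).
\bibitem{DHP} J.~F.~Donoghue, X.-G.~He, and S.~Pakvasa, Phys.\ Rev.\ D {\bf 34}, 833
 (1986).
\bibitem{Wolf} L.~Wolfenstein, Phys.\ Rev.\ D {\bf 43}, 151 (1991).
\bibitem{BFL} J.~Bernstein, G.~Feinberg, and T.~D.~Lee, Phys.\ Rev.\ {\bf 139}, B1650
 (1965).
\bibitem{FK} G.~F\"aldt and A.~Kupsc, Phys.\ Lett.\ B {\bf 772}, 16 (2017).
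\bibitem{F15} G.~F\"aldt, Eur.\ Phys.\ J.\ A {\bf 51}, 74 (2015).
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001
 (2024).
\bibitem{STCF} M.~Achasov et al., Front.\ Phys.\ {\bf 19}, 14701 (2024).
\bibitem{Cour} H.~Courant et al., Phys.\ Rev.\ Lett.\ {\bf 10}, 409 (1963).
\bibitem{DHM} Y.~Du et al., arXiv:2405.09625 (2024).
\end{thebibliography}
\end{document}
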